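\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cost}{cost}

\title{Exponential Lower Bounds for Arithmetic Circuits over Non-Commutative Rings, Beyond the Free Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

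\begin{abstract}
We show that an explicit $n$-variate degree-$d$ polynomial needs $n^{(1/4-o(1))d}$ multiplications as a function $R^n\to R$, even when arbitrary elements of the ring $R$ are available as constants. This holds over every algebra of subexponential growth that satisfies no polynomial identity, such as the Weyl algebra in characteristic zero. It also holds over every simple ring that satisfies no polynomial identity and can be approximated by matrices, such as the Weyl skew field and the free skew field, and over all sufficiently large matrix rings over any field.

Raz proved a polynomial bound, and later an exponential bound, over free algebras, where the constants can be removed by a homomorphism to the base field. The rings treated here need not have any finite-dimensional representation. Our main step is a lower bound that does not deteriorate with the dimension of the matrices used to approximate the constants.

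Some finiteness hypothesis on the ring is necessary. Over every ring that fails the rank condition, such as the ring of all operators on an infinite-dimensional vector space, all polynomials of degree $d$ have circuits of size $O(nd)$.
\end{abstract}

\section{Introduction}

An arithmetic circuit over a ring $R$ starts from inputs and constants in $R$ and combines them by addition and multiplication. The basic lower bound problem is to find an explicit polynomial whose induced function $R^n\to R$ needs many such operations. The answer depends on the ring, and that dependence is the subject of this paper.

For the free algebra $R=\F\langle Z\rangle$, progress has been fast. Raz~\cite{Raz26a} proved a bound of $\Omega(d\sqrt n)$ on the number of product gates in non-commutative circuits for an explicit $n$-variate degree-$d$ polynomial. He also showed that such bounds carry over to circuits that compute functions over the free algebra. Shastri and Willumsgaard~\cite{SW26} obtained $\Omega(nd)$. Using the Euclidean prices for tensors discovered by OpenAI~\cite{OAI26}, Raz~\cite{Raz26b} then reached $n^{\Omega(d)}$. In all three works, the statement about rings concerns the free algebra.

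\subsection{Motivation}

The non-commutative rings in which one usually computes are rings of matrices, rings of differential operators, and division rings. The reduction of~\cite{Raz26a} does not apply to them. It replaces each constant by its constant term, and so relies on a homomorphism from the ring to the base field. The Weyl algebra $\F\langle u,v\rangle/(uv-vu-1)$ in characteristic zero has no such homomorphism, and no homomorphism to a matrix ring either. Its elements can be approximated by $k\times k$ matrices, but $k$ depends on the constants of the circuit and cannot be bounded in advance. An argument whose loss grows with $k$ proves nothing for this ring.

The obstacle is real. We will see that over some rings, including some simple rings that satisfy no polynomial identity, the constants make every polynomial easy. It is therefore natural to ask which rings admit exponential lower bounds.

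\subsection{Our Results}

Let $n\ge2$ and let $d$ be a positive multiple of $4$. For a word $w=(w_1,\dots,w_e)$, write $x_w=x_{w_1}\cdots x_{w_e}$. We use the lifted identity polynomial of~\cite{HWY11,Raz26b},
\[
f_{n,d}=\sum_{w\in[n]^{d/2}}x_w\,x_w ,
\]
and the quantity
\[
\Lambda(n,d)=n^{d/4}\cdot 2^{-2\sqrt{d\,\log n\,\log d}} .
\]
Logarithms are to base $2$. Note that $\Lambda(n,d)=n^{(1/4-o(1))d}$ as $n+d\to\infty$.

Our main result, Theorem~\ref{thm:rings}, is that computing $f_{n,d}$ as a function $R^n\to R$ takes at least $\Lambda(n,d)$ multiplications whenever $R$ satisfies no polynomial identity and is either
\begin{itemize}
\item an algebra of subexponential growth, over any field, or
\item a simple ring that is approximable by matrices over its center (Definition~\ref{def:approx}).
\end{itemize}
Additions, and multiplications by arbitrary elements of $R$, are not counted.

The first class contains every algebra of finite Gelfand--Kirillov dimension that satisfies no polynomial identity. Examples are the Weyl algebras and the enveloping algebras of non-abelian finite-dimensional Lie algebras in characteristic zero, and quantum planes and tori whose parameter is not a root of unity. The second class contains the division rings of fractions of these examples, and the free skew field. Over all these rings, the $N\times N$ determinant and permanent need $2^{N/4-o(N)}$ multiplications (Corollary~\ref{cor:det}). We also prove that $\Lambda(n,d)$ product gates are needed over the matrix ring $M_k(\F)$, for every field $\F$ and every $k$ that is large enough in terms of $n$ and $d$ (Theorem~\ref{thm:matrices}).

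These results rest on Theorem~\ref{thm:formal}, a lower bound for circuits whose constants commute neither with each other nor with the variables. When the constants lie in a field, it is a bound of $\Lambda(n,d)$ for ordinary non-commutative circuits. For comparison, the estimates in~\cite[Section~5]{Raz26b} give the exponent $d/6$ in that case.

In the other direction, if $R$ fails the rank condition, that is, if $R^t$ surjects onto $R^{t+1}$ as a module for some $t$, then every polynomial of degree at most $d$ has a circuit of size $O(nd)$ over $R$ (Theorem~\ref{thm:easy}). So, among simple rings without polynomial identities, the approximable ones admit exponential lower bounds and those failing the rank condition admit nothing beyond $O(nd)$.

Two gaps remain. We cannot treat simple rings that satisfy the rank condition but are not approximable; in particular, we do not know whether every division ring is approximable. Also, the obvious circuit for $f_{n,d}$ uses $O(n^{d/2})$ multiplications, and we do not claim that the constant $1/4$ is optimal.

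\subsection{Related Work}

Nisan~\cite{Nis91} proved exponential lower bounds for non-commutative formulas. Hrube\v{s}, Wigderson and Yehudayoff~\cite{HWY11} introduced the lifted identity polynomial and decomposed non-commutative circuits according to intervals of positions. Our decomposition is a variant of theirs. Chien and Sinclair~\cite{CS07} proved lower bounds for branching programs evaluated in various algebras, with constants from the base field only.

The closest work is~\cite{Raz26b}. We use the same polynomial, the same pricing theorem, and the same way of pricing a tensor of low rank, which goes back to~\cite{OAI26}. As reported in~\cite{Raz26b}, Liu and Sra independently obtained exponential bounds for non-commutative circuits by these techniques. The new ingredient here is Lemma~\ref{lem:two}, which allows two summands to be priced by two different placements.

Hrube\v{s} and Yehudayoff~\cite{HY11} showed that every polynomial has a small formula over a suitable non-commutative extension ring, in a model where the variables commute with the constants. Theorem~\ref{thm:easy} is a counterpart for computing functions. Its proof uses the relations studied by Leavitt~\cite{Lea62}.

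Our passage from functions to formal expressions uses the theory of generalized polynomial identities of Amitsur~\cite{Ami65} and Martindale~\cite{Mar69}, and follows ideas of Rowen~\cite{Row75}. Approximability is a weak form of linear soficity~\cite{AP17}, and we verify it using F{\o}lner subspaces, as in~\cite{Ele03}.

\subsection{Proof Outline}

\subsubsection{Circuits with Non-Commuting Constants}

A monomial with constants has the form $c_0x_{w_1}c_1\cdots x_{w_d}c_d$. We call the $d+1$ places that hold constants the \emph{gaps}, and we divide them into four consecutive groups. In any way of parsing the monomial, some gate computes a subword that runs from the first group to the third, or from the second group to the fourth. This writes the output of the circuit as a sum of two parts.

Next we replace the constant in each gap by a $k\times k$ matrix. The polynomial $f_{n,d}$ becomes a tensor product $T$ of identity matrices, called \emph{wires}. There is a wire of dimension $n$ for each pair of repeated letters and a wire of dimension $k$ for each gap. We obtain $T=A_1+A_2$. If the circuit has $s$ multiplications, each $A_\epsilon$ is a sum of $O(d^2)$ tensors, each of rank at most $4sk^2$ across some cut.

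The pricing theorem assigns a price to a tensor whose indices are placed in the plane. A wire costs its length times the logarithm of its dimension. Since $k$ is unbounded, we cannot afford to lengthen the gap wires by any fixed amount. We find one placement in which $A_1$ is cheaper than $T$ and the gap wires make no detour, and a different placement that does the same for $A_2$.

To combine the two, we pull the ends of all wires out to a large distance $\ell$. From there, either placement can be reached at an extra cost of only $O(d\log k/\ell)$. Adding two tensors now costs an amount proportional to $\ell$, but this is paid only once if we take a high tensor power of $A_1+A_2$ and split its terms by majority. The minority factors are harmless because $A_2=T-A_1$ and $A_1=T-A_2$.

\subsubsection{Arithmetic Circuits over Rings}

A circuit that computes the right function need not compute the right formal expression. The difference of the two is a generalized polynomial identity of the ring. If the ring satisfies no ordinary identity, we show that this difference becomes formally zero after the ring is mapped to a suitable nonzero algebra. Subexponential growth survives this map and makes the target approximable. For a simple ring no map is needed. For a large matrix ring, the difference is formally zero up to constants of small rank, which we remove by restricting to their common kernel.

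\section{Preliminaries}

\subsection{Circuits over Rings}

Rings are associative and have $1\neq0$, and homomorphisms preserve $1$. A circuit over $R$ is a directed acyclic graph with one output. Its leaves carry variables from $X=\{x_1,\dots,x_n\}$ or elements of $R$. Its other nodes are sum gates, with any number of children, and product gates, with two ordered children. Its size is its number of edges.

Each node computes a function $R^n\to R$. A product gate is \emph{scalar} if one of its children computes a constant function. We may and do assume that this child is a leaf.

An algebra $R$ over a field $\F$ \emph{satisfies no polynomial identity} if no nonzero non-commutative polynomial over $\F$, in any number of variables, vanishes identically on $R$. A simple ring is regarded as an algebra over its center. An algebra has \emph{subexponential growth} if $\dim\cA^j=2^{o(j)}$ for every finite-dimensional subspace $\cA$ containing $1$. Here $\cA^j$ is the span of all products of $j$ elements of $\cA$.

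\subsection{Generalized Polynomials}

Let $S$ be an algebra over a field $\K$, and let $V$ be the $\K$-space with basis $X$. The algebra of \emph{generalized polynomials} is the free product of $S$ and $\K\langle X\rangle$ over $\K$:
\[
S_\K\langle X\rangle=\bigoplus_{e\ge0}\cF_e,\qquad \cF_e=S\otimes(V\otimes S)^{\otimes e}.
\]
The space $\cF_e$ is spanned by the monomials $c_0x_{w_1}c_1\cdots x_{w_e}c_e$, and we call $c_0,\dots,c_e\in S$ the \emph{coefficients} of such a monomial. Monomials are multiplied by concatenating them and multiplying the two coefficients that meet. We write $g^{(e)}$ for the component of $g$ in $\cF_e$. If $S$ is a subalgebra of $S'$, then $S_\K\langle X\rangle$ embeds in $S'_\K\langle X\rangle$.

Each node of a circuit over $S$ \emph{formally computes} an element of $S_\K\langle X\rangle$. In the formal setting, a product gate is scalar if one of its children formally computes an element of $S$. For $S=\K$, this is the usual model of non-commutative circuits.

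\subsection{Approximable Algebras}

\begin{definition}\label{def:approx}
Let $\cA$ be a subspace of a $\K$-algebra $S$. A \emph{matrix model} of $\cA$ is a $\K$-linear map $\varphi:S\to\LL^{k\times k}$, for some $k\ge1$ and some field $\LL\supseteq\K$, such that $\varphi(1)=I_k$ and
\[
\varphi(ab)=\lambda(a)\,\mu(b)\qquad\text{for all }a,b\in\cA,
\]
for some $\K$-linear maps $\lambda:\cA\to\LL^{k\times2k}$ and $\mu:\cA\to\LL^{2k\times k}$. The algebra $S$ is \emph{approximable} if every finite-dimensional subspace has a matrix model.
\end{definition}

An inner dimension smaller than $2k$ is also fine, since we can pad with zeros. No bound on $k$ is required.

\begin{lemma}\label{lem:examples}
A $\K$-algebra $S$ is approximable in each of the following cases.
\begin{enumerate}
\item Every finitely generated subalgebra has a homomorphism to a matrix algebra over an extension field of $\K$.
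\item $S$ has subexponential growth.
\item $S$ is the division ring of right fractions of a subalgebra $S_0$ of subexponential growth.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cA$ be finite-dimensional. We may assume that $1\in\cA$. In case 1, take a homomorphism on the subalgebra generated by $\cA$ and extend it linearly to $S$.

In the other cases we find a nonzero finite-dimensional subspace $W\subseteq S$ with $\dim\cA W\le2\dim W$. In case 2, $W=\cA^j$ works for some $j$. In case 3, choose a common denominator $0\ne q\in S_0$ with $\cA q\subseteq S_0$. As in case 2, there is a nonzero finite-dimensional $U\subseteq S_0$ with $\dim\cA qU\le2\dim U$. Take $W=qU$.

Now fix a linear projection $p:S\to W$, and let $\varphi(c):W\to W$ be $v\mapsto p(cv)$. Then $\varphi(1)$ is the identity. For $a,b\in\cA$, the map $\varphi(ab)$ is the composition of $\mu(b):W\to\cA W$, $v\mapsto bv$, and $\lambda(a):\cA W\to W$, $v\mapsto p(av)$.
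\end{proof}

Case 1 covers the free skew field on at least two generators. Its center is the base field, and any finitely many of its elements can be evaluated at a common tuple of matrices over an extension field~\cite{Ami66}. In case 3, we may enlarge $\K$ to the center of $S$ and replace $S_0$ by its span over the center, which still has subexponential growth.

\subsection{Euclidean Prices}

A tensor is an array over a field with finitely many indices, each having a finite range. A \emph{wire} of dimension $q$ is the $q\times q$ identity matrix. A \emph{placement} $y$ assigns to each index $a$ a point $y_a\in\mathbb{R}^2$, called its site. Several indices may share a site. Let $\delta(y)$ be half the perimeter of the convex hull of the sites, where the perimeter of a segment is twice its length.

We use the planar case of the following theorem of OpenAI~\cite{OAI26}, in the form given in~\cite[Section~4, Theorems~1 and~2]{Raz26b}.

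\begin{fact}[Euclidean prices]\label{fact:prices}
Over every field there is a function $H(T;y)\in\mathbb{R}_{\ge0}\cup\{-\infty\}$ of a tensor and a placement, finite exactly when $T\neq0$, with the following properties.
\begin{enumerate}
\item $H(T\otimes U;y\cup y')=H(T;y)+H(U;y')$, where $T$ and $U$ have disjoint sets of indices.
\item The indices at one site may be read as a single index, and indices with one value may be added or deleted, without changing $H$. Applying a linear map to the combined index at a site does not increase $H$.
\item A wire of dimension $q$ with ends at $u$ and $v$ has price $\|u-v\|\log q$.
\item If $T_1,\dots,T_N$ have the same indices, then
\[
H(T_1+\dots+T_N;y)\le\max_iH(T_i;y)+\delta(y)\log N .
\]
\end{enumerate}
\end{fact}

Suppose that index $a$ has $q_a$ values. For two placements, put
\[
\cost(y,y')=\sum_a\|y_a-y'_a\|\log q_a .
\]
For a set $J$ of indices, let $\rank_J(T)$ be the rank of $T$ as a matrix whose rows are indexed by $J$ and whose columns are indexed by the other indices. The next lemma is the construction of~\cite[Section~5.3]{Raz26b}.

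\begin{lemma}\label{lem:move}
For all placements $y,y'$ we have $H(T;y)\le H(T;y')+\cost(y,y')$. If $T\ne0$ and $y'$ puts the indices of $J$ at $u$ and all the others at $v$, then $H(T;y')\le\|u-v\|\log\rank_J(T)$.
\end{lemma}

\begin{proof}
Place $T$ according to $y'$, and for each $a$ add a wire of dimension $q_a$ from $y'_a$ to $y_a$. Contracting index $a$ with the end of its wire is a linear map at $y'_a$. After all these contractions, we have $T$ placed according to $y$. This proves the first claim. For the second, a matrix of rank $r$ is obtained from a wire of dimension $r$ by linear maps at its two ends.
\end{proof}

\section{Lower Bounds for Circuits with Non-Commuting Constants}

\subsection{Notation}

Write $d=4m$ and $f=f_{n,d}$. Let $S$ be an algebra over a field $\K$. In a monomial of degree $d$, the letters occupy the positions $1,\dots,d$ and the coefficients occupy the gaps $0,\dots,d$. Divide the positions into the quarters $P_t=\{(t-1)m+1,\dots,tm\}$ for $t=1,2,3,4$. Divide the gaps into
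\[
G_t=\{(t-1)m,\dots,tm-1\}\quad(t=1,2,3),\qquad G_4=\{3m,\dots,4m\}.
\]
For $\epsilon\in\{1,2\}$, a \emph{cut of type $\epsilon$} is a pair $(i,j)\in G_\epsilon\times G_{\epsilon+2}$. There are at most $2m^2$ cuts of each type, and every cut has $j-i\ge2$.

A $\K$-linear map $\varphi:S\to\LL^{k\times k}$ induces a $\K$-linear map $\Phi$ from $\cF_d$ to tensors over $\LL$. These tensors have the indices
\begin{equation}\label{eq:order}
\alpha_0,\ \beta_0,\ z_1,\ \alpha_1,\ \beta_1,\ z_2,\ \dots,\ z_d,\ \alpha_d,\ \beta_d ,
\end{equation}
where $z_p\in[n]$ and $\alpha_j,\beta_j\in[k]$. On monomials, $\Phi$ is defined by
\[
\Phi(c_0x_{w_1}c_1\cdots x_{w_d}c_d)(z,\alpha,\beta)=
\begin{cases}\prod_{j=0}^d\varphi(c_j)_{\alpha_j,\beta_j}&\text{if }z=w,\\[2pt] 0&\text{otherwise.}\end{cases}
\]
Suppose that $\varphi(1)=I_k$. Then $\Phi(f)$ is a tensor product of wires. It has a wire of dimension $n$ joining $z_p$ to $z_{p+2m}$ for each $p\le2m$, and a wire of dimension $k$ joining $\alpha_j$ to $\beta_j$ for each gap $j$.

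For a cut $(i,j)$, let $J_{ij}$ consist of the indices from $\beta_i$ to $\alpha_j$, inclusive, in the order~\eqref{eq:order}.

\subsection{Statement of Theorem~\ref{thm:formal}}

\begin{theorem}\label{thm:formal}
Let $S$ be an approximable algebra over a field $\K$. Every circuit over $S$ that formally computes $f_{n,d}$ has at least $\Lambda(n,d)$ non-scalar product gates.
\end{theorem}

The theorem follows at once from the next statement, which we will also need for matrix rings.

\begin{proposition}\label{prop:core}
Let $S$ be any $\K$-algebra. Let $C$ be a circuit over $S$ with $s$ non-scalar product gates that formally computes $h$. Then there is a finite-dimensional subspace $\cA\subseteq S$ with the following property: if $\cA$ has a matrix model $\varphi$ for which $\Phi(h^{(d)})=\Phi(f)$, then $s\ge\Lambda(n,d)$.
\end{proposition}

The remainder of this section proves Proposition~\ref{prop:core}.

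\subsection{Decomposing the Circuit}

Let $g_1,\dots,g_s$ be the generalized polynomials at the non-scalar product gates. A product of subspaces will always mean the span of the products of their elements. Define the $S$-bimodules
\[
B_1=\cF_1,\qquad B_e=\sum_{l=1}^sS\,g_l^{(e)}\,S\quad(e\ge2).
\]
For gaps $i<j$, put $\mathcal M(i,j)=\cF_i\,B_{j-i}\,\cF_{d-j}\subseteq\cF_d$.

\begin{lemma}\label{lem:decomp}
The element $h^{(d)}$ lies in the sum of the spaces $\mathcal M(i,j)$ over all cuts $(i,j)$ of types $1$ and $2$.
\end{lemma}

\begin{proof}
For $e\ge1$, the degree-$e$ component of every node lies in $B_e$. This is clear for leaves and for non-scalar product gates, and it is preserved by sums and scalar products.

For $e\ge2$, the degree-$e$ component of every node also lies in the bimodule $\sum_{0<a<e}B_aB_{e-a}$. This follows by induction over the circuit, since at a product gate
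\[
(pq)^{(e)}=p^{(0)}q^{(e)}+p^{(e)}q^{(0)}+\sum_{0<a<e}p^{(a)}q^{(e-a)} .
\]
Consequently,
\begin{equation}\label{eq:split}
B_e\subseteq\sum_{0<a<e}B_aB_{e-a}\qquad(e\ge2).
\end{equation}

We claim that for $i\in G_1$ and $j\in G_4$, the space $\mathcal M(i,j)$ is contained in the sum in the statement. We use induction on $j-i$, which is at least $2$. By~\eqref{eq:split}, $\mathcal M(i,j)$ is contained in the sum of the spaces
\[
\cF_i\,B_{b-i}\,B_{j-b}\,\cF_{d-j}\subseteq\mathcal M(i,b)\cap\mathcal M(b,j),\qquad i<b<j .
\]
If $b\in G_3$, then $(i,b)$ is a cut of type 1. If $b\in G_2$, then $(b,j)$ is a cut of type 2. If $b\in G_1$, the induction hypothesis applies to $(b,j)$, and if $b\in G_4$ it applies to $(i,b)$. This proves the claim. Finally, $h^{(d)}\in B_d=\mathcal M(0,d)$.
\end{proof}

\subsection{Bounding the Rank at a Cut}

By Lemma~\ref{lem:decomp}, we can write $h^{(d)}=\sum_{(i,j)}h_{ij}$, summing over the cuts of both types, where each $h_{ij}$ is a finite sum of the form
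\[
h_{ij}=\sum_{l=1}^s\sum_\nu p_{l,\nu}\;g_l^{(j-i)}\;q_{l,\nu},\qquad p_{l,\nu}\in\cF_i,\quad q_{l,\nu}\in\cF_{d-j}.
\]
For all the cuts, expand each $p_{l,\nu}$, $g_l^{(j-i)}$ and $q_{l,\nu}$ into monomials. Let $\cA$ be the span of the finitely many coefficients that appear. This is the space in Proposition~\ref{prop:core}.

From now on, $\varphi$ is a matrix model of $\cA$ with $\Phi(h^{(d)})=\Phi(f)$, and all tensors are over $\LL$. Put
\[
T=\Phi(f),\qquad T_{ij}=\Phi(h_{ij}),\qquad A_\epsilon=\sum_{(i,j)\text{ of type }\epsilon}T_{ij}.
\]
Then $T=A_1+A_2$. Since $T\neq0$, we have $s\ge1$.

\begin{lemma}\label{lem:rank}
For every cut, $\rank_{J_{ij}}(T_{ij})\le4sk^2$.
\end{lemma}

\begin{proof}
Consider a monomial of $p_{l,\nu}$ with last coefficient $a$, a monomial of $g_l^{(j-i)}$ with first coefficient $b$ and last coefficient $a'$, and a monomial of $q_{l,\nu}$ with first coefficient $b'$. Their product has $ab$ in gap $i$ and $a'b'$ in gap $j$. We have
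\[
\varphi(ab)_{\alpha_i,\beta_i}=\sum_{\sigma=1}^{2k}\lambda(a)_{\alpha_i,\sigma}\,\mu(b)_{\sigma,\beta_i},\qquad
\varphi(a'b')_{\alpha_j,\beta_j}=\sum_{\tau=1}^{2k}\lambda(a')_{\alpha_j,\tau}\,\mu(b')_{\tau,\beta_j}.
\]
Fix $l,\sigma,\tau$. The factors that involve indices in $J_{ij}$ depend only on the monomial of $g_l^{(j-i)}$. The remaining factors depend only on the monomials of $p_{l,\nu}$ and $q_{l,\nu}$. Summing over $\nu$ and over all the monomials therefore gives a tensor on $J_{ij}$ times a tensor on its complement. There are $s(2k)^2$ triples $(l,\sigma,\tau)$.
\end{proof}

\subsection{Comparing Two Placements}

The following lemma applies to arbitrary tensors. Its conclusion does not involve the dimensions of their indices.

\begin{lemma}\label{lem:two}
Let $T=A_1+A_2$ be a nonzero tensor, and let $y^1,y^2$ be placements with $\delta(y^1),\delta(y^2)\le\delta_0$. Suppose that:
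\begin{enumerate}
\item $H(A_\epsilon;y^\epsilon)\le H(T;y^\epsilon)-\gamma$ for $\epsilon=1,2$.
\item For every $\eta>0$ there is a placement $y$ such that
\[
H(T;y^\epsilon)+\cost(y,y^\epsilon)\le H(T;y)+\eta\qquad\text{for }\epsilon=1,2 .
\]
\end{enumerate}
Then $\gamma\le3\delta_0$.
\end{lemma}

\begin{proof}
We may assume that $\gamma>0$. Changing the sign of a tensor does not change its price. Since $A_2=T-A_1$, Fact~\ref{fact:prices}(4) gives
\begin{equation}\label{eq:minority}
H(A_2;y^1)\le H(T;y^1)+\delta_0 .
\end{equation}

Fix $\eta$ and the corresponding $y$. For an integer $r\ge1$, expand $T^{\otimes2r}=(A_1+A_2)^{\otimes2r}$ into $4^r$ terms. In each placement, we put all copies of an index at the site of that index. Let $U_1$ be the sum of the terms with at least $r$ factors $A_1$. Let $U_2$ be the sum of the other terms, each of which has at least $r$ factors $A_2$.

By the first assumption and~\eqref{eq:minority}, each term of $U_1$ has price at most $2rH(T;y^1)-r\gamma+r\delta_0$ under $y^1$. Summing at most $4^r$ terms adds at most $2r\delta_0$. Hence
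\[
H(U_1;y^1)\le2rH(T;y^1)-r(\gamma-3\delta_0).
\]
Moving the $2r$ copies of all indices from $y^1$ to $y$ costs $2r\cost(y,y^1)$. By Lemma~\ref{lem:move} and the second assumption,
\[
H(U_1;y)\le2rH(T;y)+2r\eta-r(\gamma-3\delta_0).
\]
The same argument with $y^2$ gives the same bound for $H(U_2;y)$. Therefore
\[
2rH(T;y)=H(U_1+U_2;y)\le2rH(T;y)+2r\eta-r(\gamma-3\delta_0)+\delta(y).
\]
Dividing by $r$ and letting $r\to\infty$ gives $\gamma-3\delta_0\le2\eta$. This holds for every $\eta>0$.
\end{proof}

\subsection{Defining the Placements}

Let $u_1=(1,0)$, $u_2=(0,1)$, $u_3=-u_1$ and $u_4=-u_2$. Subscripts of $u$, $P$ and $G$ are read modulo $4$. Fix a real number $\rho\ge1$, to be chosen later.

For $\epsilon\in\{1,2\}$, call the gaps in $G_\epsilon\cup G_{\epsilon+2}$ \emph{active}, and let $N_\epsilon$ be their number. The placement $y^\epsilon$ is as follows.
\begin{itemize}
\item For $p\in P_t$, the index $z_p$ is at $\rho u_t$.
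\item For an active gap $j\in G_t$, the index $\alpha_j$ is at $u_{t-1}$ and $\beta_j$ is at $u_{t+1}$.
\item For any other gap $j\in G_t$, both $\alpha_j$ and $\beta_j$ are at $u_t$.
\end{itemize}
The convex hull of the sites is a square of side $\sqrt2\rho$, so $\delta(y^\epsilon)=2\sqrt2\rho\le3\rho$. The $2m$ letter wires have length $2\rho$, the active gap wires have length $2$, and the other gap wires have length $0$. Thus
\begin{equation}\label{eq:priceT}
H(T;y^\epsilon)=4m\rho\log n+2N_\epsilon\log k .
\end{equation}

\begin{lemma}\label{lem:gain}
For every cut $(i,j)$ of type $\epsilon$, we have $H(T_{ij};y^\epsilon)\le H(T;y^\epsilon)-\Gamma$, where
\[
\Gamma=2m\log n-\frac{m\log n}{\rho}-2\log(4s).
\]
\end{lemma}

\begin{proof}
Let $y'$ put the indices of $J_{ij}$ at $u_{\epsilon+1}$ and all other indices at the opposite point $u_{\epsilon+3}$. By Lemmas~\ref{lem:move} and~\ref{lem:rank},
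\[
H(T_{ij};y')\le2\log(4s)+4\log k .
\]
We now compute $\cost(y^\epsilon,y')$. Since $i\in G_\epsilon$ and $j\in G_{\epsilon+2}$, all indices belonging to $P_{\epsilon+1}$ and $G_{\epsilon+1}$ lie in $J_{ij}$, and none belonging to $P_{\epsilon+3}$ and $G_{\epsilon+3}$ do.
\begin{itemize}
\item Each of the $2m$ letter indices of $P_{\epsilon+1}\cup P_{\epsilon+3}$ moves a distance $\rho-1$.
\item Each of the other $2m$ letter indices moves a distance $\sqrt{\rho^2+1}\le\rho+1/(2\rho)$.
\item The indices of inactive gaps do not move.
\item The indices of the gaps $i$ and $j$ do not move. Indeed, $\beta_i$ and $\alpha_j$ are already at $u_{\epsilon+1}$, and $\alpha_i$ and $\beta_j$ are already at $u_{\epsilon+3}$.
\item For each of the other $N_\epsilon-2$ active gaps, both indices lie on the same side of the cut. One of them stays in place and the other moves a distance $2$.
\end{itemize}
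Hence
\[
\cost(y^\epsilon,y')\le\Big(4m\rho-2m+\frac m\rho\Big)\log n+2(N_\epsilon-2)\log k .
\]
Add the two bounds, using Lemma~\ref{lem:move}, and compare with~\eqref{eq:priceT}. The terms involving $\log k$ agree exactly.
\end{proof}

\begin{lemma}\label{lem:far}
The placements $y^1,y^2$ satisfy the second assumption of Lemma~\ref{lem:two}.
\end{lemma}

\begin{proof}
For $\ell\ge\rho$, define $y$ as follows. Put $z_p$ at $\ell u_t$ for $p\in P_t$. Put $\alpha_j$ at $\ell u_{t-1}$ and $\beta_j$ at $\ell u_{t+1}$ for every $j\in G_t$. All wires have length $2\ell$, so
\[
H(T;y)=4m\ell\log n+2(d+1)\ell\log k .
\]
Between $y$ and $y^\epsilon$, a letter index moves a distance $\ell-\rho$, and an index of an active gap moves a distance $\ell-1$. An index of an inactive gap moves a distance $\sqrt{\ell^2+1}\le\ell+1/(2\ell)$. Together with~\eqref{eq:priceT}, this gives
\[
H(T;y^\epsilon)+\cost(y,y^\epsilon)\le H(T;y)+\frac{(d+1)\log k}{\ell}.
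\]
The last term tends to $0$ as $\ell\to\infty$.
\end{proof}

\subsection{Analysis}

Each $A_\epsilon$ is a sum of at most $2m^2$ tensors $T_{ij}$. By Lemma~\ref{lem:gain} and Fact~\ref{fact:prices}(4), the first assumption of Lemma~\ref{lem:two} holds with $\delta_0=3\rho$ and $\gamma=\Gamma-3\rho\log(2m^2)$. The second holds by Lemma~\ref{lem:far}. We conclude that
\[
\Gamma\le3\rho\big(\log(2m^2)+3\big)=6\rho\log d .
\]
In other words, for every $\rho\ge1$,
\begin{equation}\label{eq:final}
\log(4s)\ge m\log n-\frac{m\log n}{2\rho}-3\rho\log d .
\end{equation}

Put $\kappa=d\log n\log d$, so that $\kappa\ge8$ and $\log\Lambda(n,d)=m\log n-2\sqrt\kappa$. If $m\log n<6\log d$, then $m\log n<\sqrt{3\kappa/2}$, and so $\Lambda(n,d)<1\le s$. Otherwise, take $\rho=\sqrt{m\log n/(6\log d)}\ge1$ in~\eqref{eq:final}. This gives
\[
\log s\ge m\log n-\sqrt{3\kappa/2}-2\ge m\log n-2\sqrt\kappa .
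\]
Proposition~\ref{prop:core} and Theorem~\ref{thm:formal} follow. \qed

\section{Lower Bounds for Arithmetic Circuits over Rings}

We now pass from formal computation to the computation of functions. The first two lemmas are versions of arguments of Amitsur~\cite{Ami65}. We prove them in the form that we need.

\begin{lemma}\label{lem:vector}
Let $a_1,\dots,a_p:W\to W'$ be linear maps over a field. If every nontrivial linear combination of them has rank at least $p$, then $a_1v,\dots,a_pv$ are linearly independent for some $v\in W$.
\end{lemma}

\begin{proof}
Suppose that the field has $q$ elements. Restrict to a finite-dimensional subspace of $W$ on which all $q^p-1$ nontrivial combinations still have rank at least $p$. Each of them kills a uniformly random vector with probability at most $q^{-p}$. So some vector is killed by none.

Suppose that the field is infinite. Choose $v$ so that $U_v=\operatorname{span}\{a_iv\}$ has the largest possible dimension $r$, and assume that $r<p$. Choose combinations $b_1,\dots,b_r$ such that the vectors $b_iv$ form a basis of $U_v$, and a nontrivial combination $b$ with $bv=0$. Since $\rank b>r$, there is $v'$ with $bv'\notin U_v$. The vectors
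\[
b_1(v+\theta v'),\ \dots,\ b_r(v+\theta v'),\ bv'
\]
are independent for $\theta=0$, and hence for some $\theta\neq0$. For that $\theta$ they all lie in $U_{v+\theta v'}$, contrary to the choice of $v$.
\end{proof}

A set $\cQ\subseteq\End_\LL(W)$ is \emph{dense} if any finitely many independent vectors can be sent to any prescribed vectors by an element of $\cQ$. For integers $M,D\ge1$, put $\Theta=M(nM+1)^D+M$.

\begin{lemma}\label{lem:free}
Let $W$ be a vector space over a field $\LL$, let $S=\End_\LL(W)$, and let $\cQ\subseteq S$ be dense. Let $g\in S_\LL\langle X\rangle$ vanish on $\cQ^n$. Suppose that $g$ is a sum of monomials of degree at most $D$ whose coefficients lie in a subspace $\cA$ of dimension at most $M$.

Let $\cN\subseteq\cA$ be a subspace whose common kernel $W_0$ has finite codimension $t$. Suppose that every element of $\cA\setminus\cN$ has rank at least $t+\Theta$. Then $g$ is a sum of monomials each of which has a coefficient in $\cN$.
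\end{lemma}

\begin{proof}
Extend a basis of $\cN$ by $a_1,\dots,a_p$ to a basis of $\cA$, and expand $g$ in this basis. We may assume that $p\ge1$. Let $\Omega$ be the set of sequences $(j_1,i_1,\dots,j_e,i_e)$ with $0\le e\le D$, each $j_b\in[n]$ and each $i_b\in[p]$. Then $|\Omega|\le(nM+1)^D$.

We choose vectors $v_\omega\in W_0$, for $\omega\in\Omega$, so that all the vectors $a_iv_\omega$ are linearly independent. We choose them one at a time. Let $U$ be the span of the vectors $a_iv_\omega$ obtained so far, so $\dim U\le\Theta-M$. Every nontrivial combination of the $a_i$ induces a map $W_0\to W/U$ of rank at least $(t+\Theta)-t-\dim U\ge p$. Lemma~\ref{lem:vector} supplies the next vector.

By density, there are $\xi_1,\dots,\xi_n\in\cQ$ with $\xi_j(a_iv_\omega)=v_{(j,i,\omega)}$ whenever $(j,i,\omega)\in\Omega$. Substitute $x_j=\xi_j$ and apply each monomial to $v_\emptyset$, where $\emptyset$ is the empty sequence. A monomial with a coefficient in $\cN$ gives $0$, because its rightmost such coefficient acts on some $v_\omega\in W_0$. Any other monomial $a_{i_0}x_{j_1}a_{i_1}\cdots x_{j_e}a_{i_e}$ gives $a_{i_0}v_{(j_1,i_1,\dots,j_e,i_e)}$. These vectors are linearly independent, and $g(\xi_1,\dots,\xi_n)=0$. So no monomial of the second kind occurs in the expansion of $g$.
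\end{proof}

A ring is \emph{prime} if the product of any two nonzero ideals is nonzero. A prime ring $P$ has an \emph{extended centroid} $\K$, which is a field containing the center of $P$. It also has a \emph{central closure} $Q=\K P$, which is a $\K$-algebra containing $P$. If $P$ is simple, then $\K$ is its center and $Q=P$.

We use the following theorem of Martindale~\cite{Mar69}. The assertion that $g$ vanishes on $Q^n$ is due to Beidar and to Chuang~\cite{Chu88}. See also~\cite[Chapter~6]{BMM96}.

\begin{fact}\label{fact:martindale}
Let $P$ be a prime ring with extended centroid $\K$ and central closure $Q$. Suppose that a nonzero $g\in Q_\K\langle X\rangle$ vanishes on $P^n$. Then $g$ vanishes on $Q^n$. Moreover, $Q$ has a faithful simple module $W$ such that the division ring $E=\End_Q(W)$ is finite-dimensional over $\K$, and some nonzero element of $Q$ has finite rank over $E$.
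\end{fact}

\subsection{The Connection}

\begin{lemma}\label{lem:connection}
Let $R$ be an algebra over a field $\F$ that satisfies no polynomial identity. Let $C$ be a circuit over $R$ that computes $f\in\F\langle X\rangle$ as a function $R^n\to R$. Then there are a field $\LL\supseteq\F$, an $\LL$-algebra $S$, and an $\F$-algebra homomorphism $\pi:R\to S$ whose image spans $S$ over $\LL$, such that applying $\pi$ to the constants of $C$ gives a circuit that formally computes $f$ in $S_\LL\langle X\rangle$.

If $R$ is simple with center $\F$, then we can take $\LL=\F$, $S=R$, and $\pi$ the identity.
\end{lemma}

\begin{proof}
We first pass to a prime ring. Let $Y$ be the set of all infinite sequences in $R$. Let $R^Y$ be the ring of functions $Y\to R$, which contains $R$ as the constant functions. Since $R$ satisfies no polynomial identity, the coordinate functions generate a free $\F$-algebra inside $R^Y$. Its nonzero elements form a multiplicatively closed set $\Sigma$.

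By Zorn's lemma, there is an ideal $\mathfrak p$ that is maximal among the ideals disjoint from $\Sigma$. Any two larger ideals meet $\Sigma$, and so does their product. Hence $P=R^Y/\mathfrak p$ is prime. It contains the free algebra, so it satisfies no polynomial identity. The circuit $C$ computes $f$ as a function over $R^Y$, and therefore over $P$. If $R$ is simple, we skip this step and take $P=R$.

Let $\K$ and $Q$ be the extended centroid and the central closure of $P$. Let $h\in Q_\K\langle X\rangle$ be formally computed by $C$, and put $g=h-f$. Then $g$ vanishes on $P^n$. If $g=0$, we take $\LL=\K$ and let $S$ be the $\K$-span of the image of $R$ in $Q$.

Suppose that $g\ne0$, and take $W$ and $E$ from Fact~\ref{fact:martindale}. The space $W$ is infinite-dimensional over $E$. Otherwise $Q$ would be finite-dimensional over $\K$ and would satisfy a polynomial identity. So the elements of finite rank form a nonzero proper ideal of $Q$. This is impossible when $P=R$ is simple, which proves the last assertion of the lemma.

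Let $\LL$ be a maximal subfield of $E$. It contains $\K$, and we regard $W$ as a vector space over $\LL$. We claim that $g$ vanishes on $\cQ^n$ for some dense $\cQ\subseteq\End_\LL(W)$.
\begin{itemize}
\item If $\K$ is finite, then $E$ is finite, so $E=\LL$ by Wedderburn's theorem. By Jacobson's density theorem, we can take $\cQ=Q$.
\item If $\K$ is infinite, take $\cQ=\LL Q$. The module $W$ is simple over $\cQ$, and its endomorphism ring is the centralizer of $\LL$ in $E$, which is $\LL$. So $\cQ$ is dense. For any $q_1,\dots,q_N\in Q^n$, the expression $g(\sum_\nu\theta_\nu q_\nu)$ is a polynomial in central variables $\theta_\nu$ with coefficients in $Q$. It vanishes on $\K^N$, so all its coefficients are zero, and it vanishes on $\LL^N$.
\end{itemize}

Now regard $g$ as a generalized polynomial over the $\LL$-algebra $\End_\LL(W)$. Let $\cA$ be the span of the coefficients in an expansion of $g$, and let $\cN$ consist of the elements of $\cA$ of finite rank. Their common kernel has finite codimension, and all other elements of $\cA$ have infinite rank. So Lemma~\ref{lem:free} applies.

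It follows that $g$ becomes zero over the quotient of $\End_\LL(W)$ by the ideal of maps of finite rank. This quotient is nonzero because $W$ is infinite-dimensional. Let $\pi$ be the map from $R$ to this quotient, and let $S$ be the $\LL$-span of $\pi(R)$.
\end{proof}

\begin{theorem}\label{thm:rings}
Let $R$ satisfy no polynomial identity, and suppose that one of the following holds.
\begin{enumerate}
\item $R$ is an algebra of subexponential growth over a field.
\item $R$ is a simple ring that is approximable over its center.
\end{enumerate}
Then every circuit over $R$ that computes $f_{n,d}$ as a function $R^n\to R$ has at least $\Lambda(n,d)$ non-scalar product gates. The same holds over every ring that has $R$ as a quotient.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:connection}. A scalar product gate has a constant leaf as a child, so it remains scalar. By Theorem~\ref{thm:formal}, it suffices to check that $S$ is approximable over $\LL$. In case 2, we have $S=R$.

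In case 1, every finite-dimensional $\LL$-subspace $\cA\subseteq S$ lies in the $\LL$-span of $\pi(\cA_0)$ for some finite-dimensional subspace $\cA_0\subseteq R$ containing $1$. Then $\dim_\LL\cA^j\le\dim_\F\cA_0^j$. So $S$ has subexponential growth, and Lemma~\ref{lem:examples} applies.

For the last assertion, map the constants of the circuit to the quotient.
\end{proof}

The determinant and the permanent over $R$ are defined by multiplying the entries of each term in the order of the rows. The reduction below is the one used in~\cite{HWY11,Raz26b}.

\begin{corollary}\label{cor:det}
Over every ring covered by Theorem~\ref{thm:rings}, computing the determinant or the permanent of an $N\times N$ matrix takes at least $2^{N/4-o(N)}$ non-scalar product gates.
\end{corollary}

\begin{proof}
Let $d=4\lfloor N/4\rfloor$. For each $i\le d/2$, fill the rows and columns $i$ and $i+d/2$ with the block
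$\left(\begin{smallmatrix}x_1&x_2\\ \pm x_2&x_1\end{smallmatrix}\right)$,
using the minus sign for the determinant. Put $1$ on the rest of the diagonal and $0$ elsewhere. The determinant, or the permanent, is then $f_{2,d}$.
\end{proof}

\subsection{Matrix Rings}

Matrix rings do satisfy polynomial identities. However, a circuit cannot exploit them when the matrices are large enough.

\begin{theorem}\label{thm:matrices}
For every $n$ and $d$ as above there is $k_0$ such that, for every field $\F$ and every $k\ge k_0$, every circuit over $M_k(\F)$ that computes $f_{n,d}$ as a function has at least $\Lambda(n,d)$ product gates.
\end{theorem}

\begin{proof}
Suppose that a circuit has $r<\Lambda(n,d)$ product gates in total and formally computes $h$. The output, and each operand of a product gate, is the sum of one constant and an integer combination of variables and earlier product gates. So $h$ is an integer combination of products of at most $2^r$ factors, each of which is a variable or one of $2r+1$ constants. Hence $g=h-f_{n,d}$ is a sum of monomials of degree at most $D$ with coefficients in a space $\cA$ of dimension at most $M$, where $D$ and $M$ depend only on $n$ and $d$. Let $\Theta$ be as in Lemma~\ref{lem:free}, and put $k_0=2^{M+1}\Theta$.

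Start with $\cN=0$, and let $t$ always denote the codimension of the common kernel $W_0\subseteq\F^k$ of $\cN$. As long as some element of $\cA\setminus\cN$ has rank less than $t+\Theta$, enlarge $\cN$ by that element. Each step replaces $t$ by at most $2t+\Theta$, and there are at most $M$ steps. At the end, $t\le2^M\Theta\le k/2$. By Lemma~\ref{lem:free}, $g$ is a sum of monomials each of which has a coefficient in $\cN$.

Let $\iota:W_0\to\F^k$ be the inclusion, let $p$ be a left inverse of $\iota$, and put $\varphi(a)=pa\iota$. Then $\varphi(1)$ is the identity of $W_0$, and $\varphi(ab)=(pa)(b\iota)$ has inner dimension $k\le2\dim W_0$. So $\varphi$ is a matrix model of every subspace of $M_k(\F)$. It vanishes on $\cN$, and hence $\Phi(g^{(d)})=0$. Proposition~\ref{prop:core} now gives $r\ge\Lambda(n,d)$, a contradiction.
\end{proof}

The value of $k_0$ given by this proof is very large. For fixed $k$, the matrix units let a circuit over $M_k(\F)$ simulate any commutative circuit on the matrix entries with constant overhead. An exponential bound for fixed $k$ would therefore give one for general commutative circuits.

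\section{Rings over Which Every Polynomial Is Easy}

A ring $R$ \emph{fails the rank condition} if $ba=I_{t+1}$ for some $t\ge1$ and some matrices $b\in R^{(t+1)\times t}$ and $a\in R^{t\times(t+1)}$. The ring of all linear maps on an infinite-dimensional vector space fails it with $t=1$. So does the ring of bounded operators on an infinite-dimensional Hilbert space, and so do their simple quotients.

\begin{theorem}\label{thm:easy}
Let $R$ fail the rank condition. Every non-commutative polynomial $f=\sum_{|w|\le d}c_wx_w$ in $n$ variables, with coefficients in the center of $R$, is computed by a circuit over $R$ of size $O(nd)$. The implied constant depends only on $R$.
\end{theorem}

\begin{proof}
Suppose that $b'a'=I_{t+j}$, where $b'$ has $t$ columns. Then
\[
\big(\operatorname{diag}(b,I_j)\,b'\big)\big(a'\operatorname{diag}(a,I_j)\big)=I_{t+j+1}.
\]
By induction, $I_{(n+1)t}$ factors through $R^t$. Cutting the two factors into $t\times t$ blocks gives $a_0,\dots,a_n,b_0,\dots,b_n\in M_t(R)$ such that $b_ia_i=I_t$, and $b_ia_j=0$ for $i\ne j$.

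For a word $w\in[n]^e$, put
\[
b(w)=b_0\,b_{w_e}\cdots b_{w_1},\qquad a(w)=a_{w_1}\cdots a_{w_e}\,a_0 .
\]
Then $b(w)a(w')$ equals $I_t$ if $w=w'$, and equals $0$ otherwise. The factors $b_0$ and $a_0$ ensure this also when one word is a proper prefix of the other.

Compute the $t\times t$ matrices
\[
h_0=b_0,\qquad h_e=b_0+\sum_{i=1}^nx_i\,h_{e-1}\,b_i\quad(1\le e\le d).
\]
By induction, $h_e=\sum_{|w|\le e}x_w\,b(w)$. The matrix $c=\sum_{|w|\le d}c_w\,a(w)$ is a constant, and $h_d\,c=f\cdot I_t$. Its top left entry is $f$, and the whole computation has size $O(t^3nd)$.
\end{proof}

\begin{thebibliography}{BMM96}

\bibitem[Ami65]{Ami65} S.~A. Amitsur. Generalized polynomial identities and pivotal monomials. \emph{Trans. Amer. Math. Soc.} 114 (1965), 210--226.

\bibitem[Ami66]{Ami66} S.~A. Amitsur. Rational identities and applications to algebra and geometry. \emph{J. Algebra} 3 (1966), 304--359.

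\bibitem[AP17]{AP17} G. Arzhantseva and L. P\u{a}unescu. Linear sofic groups and algebras. \emph{Trans. Amer. Math. Soc.} 369 (2017), 2285--2310.

\bibitem[BMM96]{BMM96} K.~I. Beidar, W.~S. Martindale III and A.~V. Mikhalev. \emph{Rings with Generalized Identities}. Marcel Dekker, 1996.

\bibitem[Chu88]{Chu88} C.-L. Chuang. GPIs having coefficients in Utumi quotient rings. \emph{Proc. Amer. Math. Soc.} 103 (1988), 723--728.

\bibitem[CS07]{CS07} S. Chien and A. Sinclair. Algebras with polynomial identities and computing the determinant. \emph{SIAM J. Comput.} 37 (2007), 252--266.

\bibitem[Ele03]{Ele03} G. Elek. The amenability of affine algebras. \emph{J. Algebra} 264 (2003), 469--478.

\bibitem[HWY11]{HWY11} P. Hrube\v{s}, A. Wigderson and A. Yehudayoff. Non-commutative circuits and the sum-of-squares problem. \emph{J. Amer. Math. Soc.} 24 (2011), 871--898.

\bibitem[HY11]{HY11} P. Hrube\v{s} and A. Yehudayoff. Arithmetic complexity in ring extensions. \emph{Theory of Computing} 7 (2011), 119--129.

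\bibitem[Lea62]{Lea62} W.~G. Leavitt. The module type of a ring. \emph{Trans. Amer. Math. Soc.} 103 (1962), 113--130.

\bibitem[Mar69]{Mar69} W.~S. Martindale III. Prime rings satisfying a generalized polynomial identity. \emph{J. Algebra} 12 (1969), 576--584.

\bibitem[Nis91]{Nis91} N. Nisan. Lower bounds for non-commutative computation. \emph{STOC} 1991, 410--418.

\bibitem[OAI26]{OAI26} OpenAI. Preprints on Euclidean prices for tensors and arithmetic circuit lower bounds, November 2026. The results used here are cited in~\cite{Raz26b} as [OAI26a, Theorem~1.1] and [OAI26b, Theorem~3.1].

\bibitem[Raz26a]{Raz26a} R. Raz. Polynomial lower bounds for arithmetic circuits over non-commutative rings. arXiv:2604.22006, 2026.

\bibitem[Raz26b]{Raz26b} R. Raz. Exponential lower bounds for non-commutative circuits. arXiv:2612.06725, 2026.

\bibitem[Row75]{Row75} L.~H. Rowen. Generalized polynomial identities. \emph{J. Algebra} 34 (1975), 458--480.

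\bibitem[SW26]{SW26} P. Shastri and S.~V. Willumsgaard. A quadratic lower bound for noncommutative circuits. arXiv:2604.20575, 2026.

\end{thebibliography}

\end{document}
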